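# Exact quantum error correction for many senders with arbitrary crosstalk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact quantum error correction when the senders cannot act jointly, so that the code must be a tensor product of local subspaces. The errors are arbitrary operators, except that each acts on at most $w$ senders and each sender is affected by at most $\Delta$ of them. We prove that every sender can protect $k$ dimensions, $k$ a power of two, once the local dimension is at least $4^w\Delta^{w+1}k^{w(w+2)}$. This holds for any number of senders. We also show that local dimension $\Delta k^w/4$ is necessary. For bounded $w$, the optimal number of physical qubits per sender is therefore of order $\log(\Delta k)$. Iterating the published single-sender bounds requires a number of qubits exponential in $\Delta$, even for $w=2$.

**Keywords:** Quantum error correction, multiple-access channels, product numerical range, Borsuk–Ulam theorem.

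## 1. Introduction

### 1.1. Overview

A quantum code is the range of an isometry $V:\mathbb C^k\to\mathbb C^n$. It *detects* an operator $A$ if
$$V^*AV=\lambda I$$
for some scalar $\lambda$. It corrects a channel with Kraus operators $E_i$ if and only if it detects every $E_i^*E_j$ [8]. Knill, Laflamme and Viola [9] showed that codes exist without any structural assumption on the errors. In the form given by Li and Poon [10], any $m$ Hermitian operators are detected by a $k$-dimensional code when
$$n\ge (k-1)(m+1)^2. \tag{1}$$
Thus $O(\log(mk))$ physical qubits suffice.

In a multiple-access channel, the input is divided among senders who encode separately, and $V$ must have the form $V_1\otimes\cdots\otimes V_M$ [5]. We ask whether a logarithmic number of qubits per sender still suffices when errors couple different senders.

The local codes cannot be chosen independently. For example, the operator that swaps two senders is detected exactly when their codes are orthogonal. Nor does it help much to choose the codes in turn. Suppose that $\Delta+1$ senders interact in pairs, and confine sender $a$ to a subspace of dimension $r_a$. The last sender can apply (1) to all matrix blocks of its errors with respect to the other subspaces. The preceding sender can then do the same, and so on. This leads to the recursion
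$$r_a=(k-1)(\Delta r_{a-1}^2+1)^2,\qquad r_0=1, \tag{2}$$
under which the last sender needs exponentially many qubits in $\Delta$.

We instead choose all local codes at once. Each is parametrized by an orthonormal frame and a system of weights. We split the detection conditions into scalar equations that change at most by a sign when codewords are relabeled or frame vectors are negated. Each equation can then be charged to one of the senders it involves, and a topological argument gives a common solution.

### 1.2. Our contributions

The main contribution is an existence theorem for product codes under arbitrary errors (Theorem 3.3). Its hypotheses are local: the dimension required of a sender depends only on the errors affecting that sender and its neighbors.

A second contribution is to determine the optimal overhead for few-body crosstalk. For each fixed $w$, the necessary and sufficient number of qubits per sender is $\Theta(\log(\Delta k))$ (Theorem 4.2). The same order governs the correction of a bounded number of simultaneous faults (Theorem 4.3).

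For errors that are diagonal in a product basis, we further obtain a dimension linear in $\Delta$, which is the optimal order (Proposition 3.4).

The results have two limitations. The proof does not give an efficient algorithm. In addition, the upper and lower bounds on the number of qubits differ by a factor of order $w$, so the case of unbounded $w$ is not fully settled.

### 1.3. Related work

Choi, Kribs and Życzkowski [3] expressed the detection condition through higher-rank numerical ranges, and Li and Poon [10] studied the joint range of several matrices. These works concern a single sender.

The closest work is that of Demianowicz, Horodecki and Życzkowski [5]. They formulate the correction conditions for multiple-access channels and introduce the product higher-rank numerical range, which is nonempty precisely when a product code exists. They construct codes for two-sender channels with two unitary errors. Demianowicz [4] studies decoherence-free product subspaces in that setting. To our knowledge, the only general existence bounds available so far are those obtained by iteration, as in (2). For two senders, iteration gives dimension of order $\Delta^{10}k^5$ and our theorem gives $\Delta^3k^8$, so neither dominates. The advantage of our bound is that its exponents do not grow with the number of senders. Capacity theorems such as those of Yard, Hayden and Devetak [16] allow a vanishing error over many channel uses, whereas we require exact correction in one use.

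Our proof draws on several earlier ideas. Knill, Laflamme and Viola [9] first remove off-diagonal matrix elements and then equalize the diagonal ones with Tverberg's theorem [14]. Our space of weights comes from the topological Tverberg theorem [1, 12, 15]. Sign changes of frames are used to impose orthogonality conditions in [2]. Lemma 3.2 is a variant of standard index computations for product actions [6, 11]. What we add is a system of equations for which the weights and frames of all senders can be found simultaneously.

### 1.4. Organization

Section 2 introduces the error model and the parametrization of codes. Section 3 gives the existence theorem, and Section 4 derives the bounds on overhead. Section 5 concludes. Proofs are deferred to the Appendix.

### 1.5. Basic notation and preliminaries

We write $[M]=\{1,\dots,M\}$. Inner products are conjugate-linear in the first argument. For binary vectors, $\sigma\cdot\alpha$ is the dot product modulo two. For $d\ge1$, a space is *$(d-1)$-connected* if it is nonempty and path-connected and its homotopy groups vanish in degrees less than $d$.

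We use the following standard facts [7, 12, 13]. Cohomology has coefficients in $\mathbb F_2$.

- **(F1)** The join of $L$ nonempty finite sets is $(L-2)$-connected. The Stiefel manifold of orthonormal $L$-tuples in $\mathbb C^n$ is $2(n-L)$-connected.
- **(F2)** For $G=\mathbb F_2^r$, the ring $H^*(BG)$ is the polynomial ring generated in degree one by the linear forms on $G$. If $Z$ is a $(d-1)$-connected free $G$-CW complex, then the natural map $H^j(BG)\to H^j(Z/G)$ is injective for $j\le d$.
- **(F3)** The line bundle over $Z/G$ associated with the character $(-1)^{\ell}$ has first Stiefel–Whitney class equal to the image of the linear form $\ell$. If a direct sum of real line bundles has a nowhere-vanishing section, then the product of their first Stiefel–Whitney classes is zero.

## 2. Product codes

### 2.1. Model

Sender $a\in[M]$ holds the space $H_a=\mathbb C^{n_a}$ and encodes $k_a\ge2$ dimensions. For $S\subseteq[M]$, let $H_S=\bigotimes_{a\in S}H_a$.

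**Definition 2.1** (Error model). An *error model* consists of nonempty sets $S_1,\dots,S_m\subseteq[M]$, not necessarily distinct, and Hermitian operators $A_j$ on $H_{S_j}$. It has *weight* at most $w$ if $|S_j|\le w$ for all $j$. It has *degree* at most $\Delta$ if each sender belongs to $S_j$ for at most $\Delta$ indices $j$.

**Definition 2.2** (Product code). A *product code* for an error model is a family of isometries $V_a:\mathbb C^{k_a}\to H_a$ such that, for some scalars $\lambda_j$,
$$\Big(\bigotimes_{a\in S_j}V_a\Big)^*A_j\Big(\bigotimes_{a\in S_j}V_a\Big)=\lambda_jI,\qquad j\in[m].$$

Equivalently, $V_1\otimes\cdots\otimes V_M$ detects each $A_j$, extended by the identity to the other senders. A non-Hermitian operator is handled through its real and imaginary parts. We place no restriction on the norms, spectra or operator Schmidt ranks of the $A_j$.

### 2.2. Frames and weights

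Let $k_a$ and $L_a$ be powers of two, with $2\le L_a\le n_a$. Label the codewords of sender $a$ by a binary vector space $Q_a$ of cardinality $k_a$. Let $T_a$ be a binary vector space of cardinality $L_a$.

The *frame space* $Y_a$ consists of the orthonormal tuples $y_a=(y_{a,\nu})_{\nu\in T_a}$ in $H_a$. The group $T_a$ acts freely on it by
$$(\gamma y_a)_\nu=(-1)^{\gamma\cdot\nu}y_{a,\nu}.$$

The *weight space* $X_a$ consists of the probability distributions $x_a$ on $T_a\times Q_a$ such that, for each $\nu$, at most one $\alpha$ has $x_a(\nu,\alpha)>0$. It is the join of $L_a$ copies of $Q_a$. The group $Q_a$ acts freely on it by
$$(qx_a)(\nu,\alpha)=x_a(\nu,\alpha+q).$$

A frame and a system of weights define candidate codewords
$$u_{a,\alpha}=\sum_{\nu\in T_a}\sqrt{x_a(\nu,\alpha)}\;y_{a,\nu},\qquad\alpha\in Q_a. \tag{3}$$
Different codewords use disjoint sets of frame vectors, so they are orthogonal. Their squared norms are $\sum_\nu x_a(\nu,\alpha)$.

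## 3. Main proposal

### 3.1. Decomposing the detection conditions

Fix $j$ and write $S=S_j$, $Q_S=\prod_{a\in S}Q_a$ and $T_S=\prod_{a\in S}T_a$. Put $K_j=|Q_S|$ and $N_j=|T_S|$. For $\nu\in T_S$ and $\alpha\in Q_S$, let
$$x(\nu,\alpha)=\prod_{a\in S}x_a(\nu_a,\alpha_a),\qquad y_\nu=\bigotimes_{a\in S}y_{a,\nu_a},\qquad u_\alpha=\bigotimes_{a\in S}u_{a,\alpha_a}.$$
Expanding (3) and grouping terms by the sum of their frame indices gives
$$\langle u_\alpha,A_ju_\beta\rangle=\sum_{\xi\in T_S}B_j^\xi(\alpha,\beta),\qquad 
B_j^\xi(\alpha,\beta)=\sum_{\nu+\mu=\xi}\sqrt{x(\nu,\alpha)x(\mu,\beta)}\,\langle y_\nu,A_jy_\mu\rangle. \tag{4}$$
We regard $B_j^0$ as the main term and the other matrices as remainders.

For $\delta,\sigma\in Q_S$, define
$$b_{j,\xi,\delta,\sigma}=\sum_{\alpha\in Q_S}(-1)^{\sigma\cdot\alpha}B_j^\xi(\alpha,\alpha+\delta),\qquad 
f_{j,\xi,\delta,\sigma}=\operatorname{Re}b_{j,\xi,\delta,\sigma}+\operatorname{Im}b_{j,\xi,\delta,\sigma}.$$
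For a sender $a$ and $\sigma\in Q_a$, define
$$h_{a,\sigma}=\sum_{\alpha\in Q_a}(-1)^{\sigma\cdot\alpha}\|u_{a,\alpha}\|^2.$$
The functions $f$ and $h$ are real-valued and continuous in the weights and frames. We impose two families of equations.

- The *balance equations* are $h_{a,\sigma}=0$ and $f_{j,0,0,\sigma}=0$, for all $a$, $j$ and $\sigma\ne0$.
- The *remainder equations* are $f_{j,\xi,\delta,\sigma}=0$, for all $j$, $\delta$, $\sigma$ and $\xi\ne0$.

**Lemma 3.1** (Decomposition into sign-equivariant equations).

(i) *If all balance and remainder equations hold, then the matrices $V_a$ with columns $\sqrt{k_a}\,u_{a,\alpha}$ form a product code.*

(ii) *The action of $(\gamma,q)\in\prod_aT_a\times\prod_aQ_a$ multiplies $h_{a,\sigma}$ by $(-1)^{\sigma\cdot q_a}$ and multiplies $f_{j,\xi,\delta,\sigma}$ by*
$$\prod_{a\in S_j}(-1)^{\xi_a\cdot\gamma_a+\sigma_a\cdot q_a}.$$

The number of balance equations does not depend on the frame sizes $L_a$. The number of remainder equations does not depend on the dimensions $n_a$. We may therefore choose first all the $L_a$ and then all the $n_a$, which avoids a recursion such as (2).

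### 3.2. A local Borsuk–Ulam lemma

The next lemma allows the equations to be counted separately for each factor of a product space.

**Lemma 3.2** (Common zeros). *For $i\in[N]$, let $G_i$ be a finite binary vector space and let $Z_i$ be a finite, free, $(d_i-1)$-connected $G_i$-CW complex, where $d_i\ge1$. Let $F_1,\dots,F_s$ be continuous real functions on $\prod_iZ_i$ such that*
$$F_e(gz)=(-1)^{\ell_e(g)}F_e(z),\qquad g\in\prod_iG_i,$$
*for nonzero linear forms $\ell_e$. Charge $F_e$ to the least index $i$ for which $\ell_e$ is nonzero on $G_i$. If at most $d_i$ functions are charged to each $i$, then the functions have a common zero.*

### 3.3. Existence of product codes

We charge the remainder equations to frame spaces and the balance equations to weight spaces. This gives the following conditions.

**Theorem 3.3** (Existence). *Let the $k_a$ be powers of two. Suppose that there are powers of two $L_a$ such that, for every sender $a$,*
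$$L_a\ \ge\ k_a+\sum_{j:\,a\in S_j}(K_j-1),\qquad\quad n_a\ \ge\ L_a+\frac12\sum_{j:\,a\in S_j}N_jK_j^2, \tag{5}$$
*where $K_j=\prod_{b\in S_j}k_b$ and $N_j=\prod_{b\in S_j}L_b$. Then a product code exists for every choice of $A_1,\dots,A_m$.*

For correlated dephasing, the remainders vanish in a fixed frame and only the first condition is needed.

**Proposition 3.4** (Diagonal errors). *Let the $k_a$ be powers of two. Suppose that the $H_a$ have orthonormal bases whose tensor products diagonalize every $A_j$. Then a product code exists if*
$$n_a\ge k_a+\sum_{j:\,a\in S_j}(K_j-1)\qquad\text{for all }a.$$

For one sender, the right-hand side is Tverberg's number $(m+1)(k-1)+1$. Linear growth in the degree is unavoidable. Indeed, no code of dimension at least two in $\mathbb C^n$ detects all $n$ coordinate projections: their compressions have rank at most one and sum to the identity.

## 4. Optimal overhead

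### 4.1. Upper and lower bounds

A parameter count gives a necessary condition for every pattern of interactions.

**Lemma 4.1** (Generic obstruction). *Let $n_a\ge k_a$ for all $a$, and fix the sets $S_j$. If*
$$\sum_{j=1}^m(K_j^2-1)>\sum_{a=1}^M2k_a(n_a-k_a),$$
*then Lebesgue-almost every choice of $A_1,\dots,A_m$ has no product code.*

Let $n(\Delta,w,k)$ be the least $n$ with the following property: for any number of senders of dimension $n$, every error model of weight at most $w$ and degree at most $\Delta$ has a product code with all $k_a=k$.

**Theorem 4.2** (Qubits per sender). *Let $\Delta,w\ge1$, and let $k\ge2$ be a power of two. Then*
$$\frac{\Delta k^w}{4}\ \le\ k+\frac{\Delta(k^{2w}-1)}{2wk}\ \le\ n(\Delta,w,k)\ \le\ 4^w\Delta^{w+1}k^{w(w+2)}.$$
*For arbitrary $k\ge2$, the lower bounds are unchanged and the upper bound holds with $2k$ in place of $k$. In particular, for fixed $w$,*
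$$\log n(\Delta,w,k)=\Theta(\log(\Delta k)).$$

Table 1 evaluates the bounds for one logical qubit per sender and pairwise crosstalk. The necessary values come from Theorem 4.2 and the sufficient values from (5).

*Table 1. Physical qubits per sender for $k=2$, $w=2$ and any number of senders.*

| Degree $\Delta$ | Necessary | Sufficient |
|---:|---:|---:|
| 10 | 5 | 17 |
| 100 | 8 | 28 |
| 1000 | 11 | 37 |

### 4.2. Correcting simultaneous faults

We now pass from detection to correction. Let $E_1,\dots,E_r$ be arbitrary operators, called *faults*. Suppose that each acts on a nonempty set of at most $v$ senders, and that each sender is affected by at most $g$ faults. Let $\mathcal E_t$ be the span of all products of at most $t$ faults, including the identity.

The correction conditions involve products of faults in distant parts of the network, and their number grows with $M$. On a product code these conditions factor, so only connected clusters of faults need to be detected.

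**Theorem 4.3** (Exact correction). *Let $k\ge2$ be a power of two and let $t\ge1$. Put $w=2tv$ and $\Delta=4(8gvt^2)^{2t}$. If every sender has dimension*
$$n\ge4^w\Delta^{w+1}k^{w(w+2)},$$
*then one tensor product of $k$-dimensional local codes corrects every channel with Kraus operators in $\mathcal E_t$.*

*Conversely, if $n<gk^v/4$, then there are unitary faults with parameters $v$ and $g$ for which no such code exists.*

For fixed $t$ and $v$, exact correction therefore requires $\Theta(\log(gk))$ qubits per sender in the worst case.

## 5. Conclusion

Separate encoding increases the worst-case number of qubits per sender by only a constant factor when errors couple boundedly many senders. This requires no algebraic structure in the errors and holds for networks of any size.

The exact polynomial growth of the dimension remains open. For pairwise crosstalk and fixed $k$, it lies between $\Delta$ and $\Delta^3$. It would also be useful to know whether the exponent of $\Delta$ can be made independent of $w$, and whether the codes can be computed efficiently.

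# Appendix: Proofs

## A. Materials required for Section 3

**Proof of Lemma 3.1.** (i) Interchanging $\nu$ and $\mu$ in (4) shows that each $B_j^\xi$ is Hermitian. Hence
$$\overline{b_{j,\xi,\delta,\sigma}}=\sum_\alpha(-1)^{\sigma\cdot\alpha}B_j^\xi(\alpha+\delta,\alpha)=(-1)^{\sigma\cdot\delta}\,b_{j,\xi,\delta,\sigma}.$$
Each coefficient $b$ is thus real or purely imaginary, and it vanishes exactly when the corresponding $f$ does. By Fourier inversion in $\alpha$, the remainder equations give $B_j^\xi=0$ for all $\xi\ne0$.

In $B_j^0$, only terms with $\nu=\mu$ occur. If $\alpha_a\ne\beta_a$ for some $a$, then $x_a(\nu_a,\alpha_a)x_a(\nu_a,\beta_a)=0$ by the definition of $X_a$. Therefore $B_j^0$ is diagonal. The balance equations say that all nonconstant Fourier coefficients of its diagonal vanish, so $B_j^0$ is scalar.

In the same way, the equations $h_{a,\sigma}=0$ show that $\|u_{a,\alpha}\|^2$ does not depend on $\alpha$. These numbers sum to one, so each equals $1/k_a$. The vectors $u_{a,\alpha}$ are orthogonal, and hence $V_a$ is an isometry. By (4), the compression of $A_j$ is the scalar matrix $K_jB_j^0$.

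(ii) The action of $\gamma$ multiplies $\langle y_\nu,A_jy_\mu\rangle$ by $\prod_{a\in S_j}(-1)^{\gamma_a\cdot(\nu_a+\mu_a)}$. It therefore multiplies $B_j^\xi$ by $\prod_{a\in S_j}(-1)^{\gamma_a\cdot\xi_a}$. It does not change the norms of the codewords.

The action of $q$ replaces $B_j^\xi(\alpha,\beta)$ by $B_j^\xi(\alpha+q_S,\beta+q_S)$, where $q_S=(q_a)_{a\in S_j}$. It replaces $u_{a,\alpha}$ by $u_{a,\alpha+q_a}$. Translating the summation variable in the definitions of $b$ and $h$ gives the stated signs. ∎

**Proof of Lemma 3.2.** Let $G=\prod_iG_i$ and $W=\prod_i(Z_i/G_i)$. By the Künneth formula, the natural ring homomorphism
$$\kappa:\ H^*(BG)=\bigotimes_iH^*(BG_i)\longrightarrow\bigotimes_iH^*(Z_i/G_i)=H^*(W)$$
preserves the multidegree $(c_1,\dots,c_N)$. By (F2), it is injective in every multidegree with $c_i\le d_i$ for all $i$.

The function $F_e$ is a section of the line bundle on $W$ associated with $(-1)^{\ell_e}$. Suppose that there is no common zero. Then (F3) gives
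$$\kappa\Big(\prod_e\ell_e\Big)=0. \tag{6}$$

Write $\ell_e=\sum_i\ell_{e,i}$, where $\ell_{e,i}$ is a linear form on $G_i$. Let $i(e)$ be the index to which $F_e$ is charged. Order multidegrees lexicographically, with the first coordinate most significant. The component of $\ell_e$ of largest multidegree is $\ell_{e,i(e)}$. Since $H^*(BG)$ is an integral domain, the component of $\prod_e\ell_e$ of largest multidegree is
$$P=\prod_e\ell_{e,i(e)}\ne0.$$
Its $i$th degree is the number of functions charged to $i$, which is at most $d_i$. Hence $\kappa(P)\ne0$. The other components have different multidegrees, so their images cannot cancel $\kappa(P)$. This contradicts (6). ∎

**Proof of Theorem 3.3.** Apply Lemma 3.2 to the balance and remainder equations, with the factors in the order
$$Y_1,\dots,Y_M,\ X_1,\dots,X_M.$$
Each factor is a compact manifold with a free smooth action or a finite simplicial complex with a free simplicial action. It therefore has a finite free equivariant CW structure. By (F1), we may take
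$$d(Y_a)=2(n_a-L_a)+1,\qquad d(X_a)=L_a-1.$$

A remainder equation for $A_j$ has $\xi\ne0$. By Lemma 3.1(ii), its linear form is nonzero on some $T_a$ with $a\in S_j$, and is zero on every $T_a$ with $a\notin S_j$. The frame spaces come first, so the equation is charged to some $Y_a$ with $a\in S_j$. There are $(N_j-1)K_j^2$ such equations. By (5), the total charge to $Y_a$ is at most
$$\sum_{j:\,a\in S_j}N_jK_j^2\le2(n_a-L_a)<d(Y_a).$$

The linear form of a balance equation is nonzero, but vanishes on every $T_a$. The $k_a-1$ equations $h_{a,\sigma}=0$ are charged to $X_a$. Each of the $K_j-1$ balance equations for $A_j$ is charged to some $X_a$ with $a\in S_j$. By (5), the total charge to $X_a$ is at most
$$k_a-1+\sum_{j:\,a\in S_j}(K_j-1)\le L_a-1=d(X_a).$$

Lemma 3.2 gives a common zero, and Lemma 3.1(i) turns it into a product code. ∎

**Proof of Proposition 3.4.** Take $T_a=[n_a]$, with no group structure, and fix $y_a$ to be the given basis of $H_a$. Define $X_a$ and $u_{a,\alpha}$ as before. Since $A_j$ is diagonal, the matrix $\langle u_\alpha,A_ju_\beta\rangle$ contains only the terms with $\nu=\mu$. We again call this matrix $B_j^0$.

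By the proof of Lemma 3.1, the balance equations suffice to give a product code, and they transform under $\prod_aQ_a$ by the same signs as before. Apply Lemma 3.2 to $\prod_aX_a$ with $d(X_a)=n_a-1$. The charge to $X_a$ is at most $k_a-1+\sum_{j:\,a\in S_j}(K_j-1)\le n_a-1$. ∎

## B. Materials required for Section 4

**Proof of Lemma 4.1.** Let $\mathcal A$ be the real vector space of tuples $(A_1,\dots,A_m)$. Let $\mathcal G$ be the product of the Grassmannians of $k_a$-dimensional subspaces of $H_a$. Its real dimension is $\sum_a2k_a(n_a-k_a)$.

Fix a point of $\mathcal G$. Compression maps the Hermitian operators on $H_{S_j}$ onto the Hermitian operators on a $K_j$-dimensional space. The tuples whose compressions are all scalar therefore form a subspace of $\mathcal A$ of codimension $c=\sum_j(K_j^2-1)$.

These subspaces form a smooth vector bundle over $\mathcal G$. Its total space has dimension
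$$\dim\mathcal G+\dim\mathcal A-c<\dim\mathcal A.$$
The image of its smooth projection to $\mathcal A$ has measure zero. That image is exactly the set of tuples that have a product code. ∎

**Proof of Theorem 4.2.** For the upper bound, let $L$ be the least power of two with $L\ge k+\Delta(k^w-1)$. The right-hand side is at most $2\Delta k^w$, so $L\le4\Delta k^w$. With all $L_a=L$, the first condition in (5) holds. The right-hand side of the second condition is at most
$$L+\tfrac12\Delta L^wk^{2w}\le\Delta L^wk^{2w}\le4^w\Delta^{w+1}k^{w(w+2)}.$$
Theorem 3.3 now applies. For arbitrary $k$, use the next power of two and restrict each local code to a $k$-dimensional subspace.

For the lower bound, note first that $n(\Delta,w,k)\ge k$. Take $M=w$, $m=\Delta$ and $S_j=[w]$ for all $j$. By Lemma 4.1, existence of a product code for all operators requires
$$\Delta(k^{2w}-1)\le2wk(n-k).$$
This is the middle inequality. The first follows from $k^w-1\ge w(k-1)$, which gives
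$$\frac{k^{2w}-1}{2wk}\ge k^w\,\frac{k-1}{2k}\ge\frac{k^w}{4}.$$
Finally, $n(\Delta,w,k)\ge\max\{2,\Delta k/4\}$. Together with the upper bound, this gives the order of the logarithm. ∎

**Proof of Theorem 4.3.** By the criterion of [8], it suffices to detect every word of length at most $2t$ in the letters $E_i$ and $E_i^*$. Join two positions of a word if their letters act on a common sender, and call the word *connected* if the resulting graph is connected.

Letters in different components act on disjoint sets of senders and commute. Every nonempty word is therefore a tensor product of connected words. Its compression to a product of local codes is the tensor product of their compressions. It is thus enough to detect the connected words, each of which acts on at most $2tv$ senders.

We count the connected words of length $s\le2t$ that act on a given sender $a$. The positions of such a word can be listed so that the first letter acts on $a$ and each later letter shares a sender with an earlier one. There are at most $s!$ listings, at most $2g$ choices for the first letter, and at most $2gvs$ choices for each later letter. The number of words is therefore at most
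$$s!\,(2gvs)^s\le(8gvt^2)^s.$$
Summing over $s$ gives at most $2(8gvt^2)^{2t}$ words. Their real and imaginary parts form an error model of weight at most $w$ and degree at most $\Delta$. Theorem 4.2 supplies the code.

For the converse, let $n<gk^v/4$. We may assume $n\ge k$, since otherwise there is no $k$-dimensional subspace. The proof of Theorem 4.2 gives Hermitian operators $A_1,\dots,A_g$ on $v$ senders that have no product code. Rescale them to have norm at most one, and define the unitaries
$$E_j=A_j+i\,(I-A_j^2)^{1/2}.$$
Consider the channel whose Kraus operators are $I,E_1,\dots,E_g$, each divided by $\sqrt{g+1}$. They all lie in $\mathcal E_t$. A code that corrects this channel detects each $E_j$, and hence each $A_j=(E_j+E_j^*)/2$. No product of $k$-dimensional local codes does so. ∎
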